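\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dn}{{\downarrow}}
\title{Resolutions of fat points on a rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the minimal graded free resolution of the ideal of any number of fat points, with arbitrary multiplicities, on a rational normal curve in $\PP^n$. Our main theorem is a necessary and sufficient numerical condition for this ideal to be componentwise linear. We also give a formula for all of its graded Betti numbers. Both results hold in every characteristic, and they apply to every set of at most $n+3$ fat points in general position. For at most $n+1$ points the condition always holds, which recovers a theorem of Francisco.
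\end{abstract}

\section{Introduction}\label{s:intro}

A homogeneous ideal $I$ is componentwise linear, in the sense of Herzog and Hibi \cite{HH}, if for each $d$ the ideal $I_{\langle d\rangle}$ generated by $I_d$ has a linear resolution. Francisco \cite{Fr} proved that the ideal of at most $n+1$ general fat points in $\PP^n$ has this property, and he observed that it can fail for $n+2$ points. His ideals are monomial, as are those in the generalization by Francisco and Van Tuyl \cite{FVT} and in the computations of Betti numbers in \cite{Bo,Fa,FL,Va}. Beyond the monomial case, resolutions with arbitrary multiplicities are known in the plane for points on a conic \cite{Cat} and for up to eight general points \cite{FHH}. In higher dimension, the Hilbert function of fat points on a rational normal curve was found by Catalisano and Gimigliano \cite{CG} for $n=3$ and, after the partial results of \cite{CEG}, by Laface, Postinghel, and Santana S\'anchez \cite{LPS} in general. To our knowledge, when $n\ge3$ neither the Betti numbers nor the componentwise linear cases have been determined even for $n+2$ general fat points. We determine both for any number of points on a rational normal curve.

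Let $R=K[x_0,\dots,x_n]$. Extending the field does not affect Betti numbers, so we take $K$ to be algebraically closed; its characteristic is arbitrary. Put $\nu(q)=(1,q,\dots,q^n)$. After a change of coordinates, distinct points $P_1,\dots,P_s$ on a rational normal curve are $\nu(p_1),\dots,\nu(p_s)$ with $p_j\in K$. Throughout, $\mathfrak p_j$ is the ideal of $P_j$, and
\[ I=\mathfrak p_1^{m_1}\cap\cdots\cap\mathfrak p_s^{m_s},\qquad m_1\ge\cdots\ge m_s\ge1. \]
Any $n+3$ or fewer points in linearly general position lie on a rational normal curve \cite[Theorem 1.18]{Ha}, so they are included.

In Section 2, we describe how linear syzygies behave under projection from a point of the curve. In Section 3, we count these syzygies and obtain all the graded Betti numbers of $I$ (Theorem~\ref{betti}). Section 4 gives sufficient conditions for $I_{\langle d\rangle}$ to have a linear resolution. In Section 5, we show that they are also necessary, which yields our main result, Theorem~\ref{mainthm}. Section 6 makes the answer explicit for $n+2$ and $n+3$ general points. For instance, $n+2$ general points of equal multiplicity $m$ have a componentwise linear ideal exactly when $2m\equiv1\pmod n$. The last section discusses larger sets.

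\section{Projection from a point of the curve}\label{s:proj}

Catalisano and Gimigliano compute Hilbert functions by raising one multiplicity at a time and projecting from the corresponding point \cite{CG}, and \cite{LPS} follows a similar plan. We apply their idea to syzygies. Lemma~\ref{lead} and the case $i=0$ of Lemma~\ref{drop} are versions of Lemma 3.1 and Proposition 1.3 of \cite{CG}. We prove everything we need, since we work in all dimensions and characteristics.

Identify $R_1$ with the polynomials of degree at most $n$ in $z$ by $x_r\mapsto z^r$, so that $\nu(q)$ is evaluation at $q$. Passing to the basis $(z-p)^r$ replaces $\nu(q)$ by $\nu(q-p)$. Thus we may always assume that a chosen $p\in K$ is $0$. For $f\in R$, let $\deg_pf$ be the degree in $\tau$ of $f(x+\tau\nu(p))$. It is additive on products, and $\deg_0$ is the degree in $x_0$. A form $f$ of degree $d$ has multiplicity at least $m$ at $\nu(p)$ if and only if $\deg_pf\le d-m$.

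\begin{definition}
A \textbf{system} of \textbf{level} $\ell\ge0$ is a triple $L=(n,d,c)$, where $n\ge0$ and $d$ are integers and $c:K\to\{0,\dots,\ell\}$ equals $\ell$ outside a finite set. We put $b=\ell-c$ and
\[ V(L)=\{f\in R_d \mid \deg_pf\le c(p)\text{ for all }p\in K\},\qquad e(L)=(n+2)\ell-2d-\sum_pb(p). \]
The ideal generated by $V(L)$ is $J(L)$, and $N(L)$ is the number of $p$ with $c(p)<\ell$.
\end{definition}

The forms in $V(L)$ have multiplicity at least $d-\ell$ along the curve. Since the $\nu(p)$ span $K^{n+1}$, a system of level $0$ has $V(L)=0$ unless $d=0$.

If $\ell\ge1$, let $L^\dn=(n,d,\min(c,\ell-1))$. If $n\ge1$, fix $p\in K$ and put $a=c(p)$. We define three systems of level $\ell$, the last two only when $a\ge1$:
\begin{itemize}
\item $L'=(n-1,d-a,c')$, where $c'(p)=\ell-a$ and $c'=c$ elsewhere;
\item $L^-=(n,d,c^-)$, where $c^-(p)=a-1$ and $c^-=c$ elsewhere;
\item $L''=(L^-)'$.
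\end{itemize}
We write $V,V',V^-,V''$ and $J,J',J^-,J''$ for the corresponding spaces and ideals. Taking $p=0$, we regard $V'$ and $V''$ as subspaces of $R'=K[x_1,\dots,x_n]$, with the curve $\nu'(q)=(1,q,\dots,q^{n-1})$. Note that
\[ e(L')=e(L),\qquad e(L^-)=e(L'')=e(L)-1,\qquad e(L^\dn)=e(L)+N(L)-n-2. \]
We also write $L[j]$ for the system obtained from $L$ by changing $c(p)$ to $j$.

\begin{lemma}\label{lead}
Let $\lambda(f)$ be the coefficient of $x_0^a$ in $f$. Then $\lambda$ maps $V$ to $V'$. It is bijective if $a=0$, and its kernel is $V^-$ if $a\ge1$.
\end{lemma}

\begin{proof}
Write $f\in V$ as $\sum_{j\le a}x_0^jf_j$ with $f_j\in R'$. Then
\[ f(x+\tau\nu(q))=\sum_{j\le a}(x_0+\tau)^jf_j(x_1+\tau q,\dots,x_n+\tau q^n). \]
The coefficient of $x_0^a$ shows that $\deg_qf_a\le c(q)$ for $q\ne0$. Since $K$ is infinite, the expression has degree at most $\ell$ in $\tau$ when $q$ is an indeterminate. Substitute $\tau=\tau'/q$, multiply by $q^a$, and set $q=0$. The result is $(\tau')^af_a(x_1+\tau',x_2,\dots,x_n)$, so $f_a$ has degree at most $\ell-a$ in $x_1$. Hence $f_a\in V'$. If $a=0$, the displayed formula also shows that $V'\subseteq V$. The description of the kernel is immediate.
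\end{proof}

For a subspace $V\subseteq R_d$, let $Z_i(V)$ be the kernel of the Koszul differential
\[ \partial:\textstyle\bigwedge^iR_1\otimes V\longrightarrow\bigwedge^{i-1}R_1\otimes R_{d+1}, \]
and let $z_i(V)$ be its dimension. Thus $Z_i(V)=\Tor_i(VR,K)_{i+d}$ is the space of linear $i$-th syzygies. We have $Z_0(V)=V$, and $Z_i(V)=0$ if $i<0$ or $i>n$.

\begin{lemma}\label{cycles}
Let $a\ge1$, and put $W_i=\{\alpha\in\bigwedge^iR_1'\otimes V'\mid\partial\alpha\in\bigwedge^{i-1}R_1'\otimes V''\}$. There are exact sequences
\[ 0\to Z_i(V^-)\to Z_i(V)\xrightarrow{\rho_i}W_i,\qquad 0\to Z_i(V')\to W_i\xrightarrow{\partial}Z_{i-1}(V''), \]
where $\rho_i$ is the restriction of $1\otimes\lambda$. In particular,
\begin{equation}\label{ineq}
z_i(V)\le z_i(V^-)+z_i(V')+z_{i-1}(V'').
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega\in Z_i(V)$ as $\alpha+x_0\wedge\beta$, where the exterior factors of $\alpha$ and $\beta$ involve only $R_1'$. Then $\partial\omega=0$ gives $\partial\alpha=-x_0\beta$. So $\beta$ has degree at most $a-1$ in $x_0$, and its coefficients lie in $V^-$. Therefore $(1\otimes\lambda)\omega=(1\otimes\lambda)\alpha$. The differential of this element is the coefficient of $x_0^{a-1}$ in $-\beta$, which lies in $\bigwedge^{i-1}R'_1\otimes V''$ by Lemma~\ref{lead}. Exactness of both sequences is now clear.
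\end{proof}

The next lemma explains the number $e(L)$.

\begin{lemma}\label{drop}
If $\ell\ge1$ and $i>e(L)$, then $Z_i(V(L))=Z_i(V(L^\dn))$.
\end{lemma}

\begin{proof}
We may assume that $i\ge0$ and $d\ge\ell$. If $n=0$, the two spaces could differ only when $i=0$ and $c$ is constantly $d$, and then $e(L)=0$. So let $n\ge1$.

Take $\omega\in Z_i(V(L))$. Substitute $x+\tau\nu(q)$ in its coefficients, and let $\omega_q\in\bigwedge^iR_1\otimes R_{d-\ell}$ be the coefficient of $\tau^\ell$. We must show that $\omega_q=0$. As a polynomial in $q$, it has degree at most $n\ell$. It is divisible by $(q-p)^{b(p)}$ for each $p$. Indeed, for $p=0$, at most $c(0)$ of the $\ell$ factors $\tau$ come from $x_0$, and each of the others carries a factor $q$.

Let $A_q,B_q\subseteq R_1$ consist of the multiples of $z-q$ and of $(z-q)^2$. They have bases
\[ x_{r+1}-qx_r\quad(0\le r\le n-1),\qquad x_{r+2}-2qx_{r+1}+q^2x_r\quad(0\le r\le n-2). \]
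Applying Lemmas~\ref{lead} and~\ref{cycles} at the point $q$ to the system with constant function $\ell$, we see that $\omega_q\in\bigwedge^iA_q\otimes\operatorname{Sym}^{d-\ell}B_q$ for every $q\in K$. The induced basis vectors $\eta_j(q)$ of this space are polynomials of degree $i+2(d-\ell)$ in $q$. They are independent at every $q\in K$, so they span a direct summand over $K[q]$. Hence $\omega_q=\sum h_j(q)\eta_j(q)$ with polynomials $h_j$ divisible by $\prod_p(q-p)^{b(p)}$. The leading coefficients of the $\eta_j$ are also independent, so $\deg h_j\le n\ell-i-2(d-\ell)$. This bound is less than $\sum b(p)$ because $i>e(L)$. Thus all $h_j$ vanish.
\end{proof}

\begin{corollary}\label{few}
If $N(L)\le n+2$ and $i>e(L)$, then $Z_i(V(L))=0$.
\end{corollary}

\begin{proof}
The hypotheses pass to $L^\dn$, so Lemma~\ref{drop} reduces us to level $0$. There $V=0$ unless $d=0$, in which case $i>e(L)=0$ and $Z_i(R_0)=0$.
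\end{proof}

We need one more invariant. Call a set $S\subset K$ \emph{admissible} if $|S|=n+1-2t$ for an integer $t\ge0$. Write $c(S)=\sum_{p\in S}c(p)$, and define
\[ u_S(L)=t\ell+c(S)-d,\qquad u(L)=\min_Su_S(L). \]
The inequalities $u_S\ge0$ are modeled on those describing effective divisors in \cite{BDP}. If $S'$ is admissible for $L'$, then the symmetric difference $S=S'\triangle\{p\}$ is admissible for $L$, and $u_{S'}(L')=u_S(L)$. Every admissible $S$ that is empty or contains $p$ arises this way. Therefore
\begin{equation}\label{uproj}
u(L')\ge u(L),\quad\text{with equality if }c(p)=\min c.
\end{equation}

\begin{lemma}\label{uvanish}
If $i>\max\{e(L),u(L)\}$, then $Z_i(V(L))=0$.
\end{lemma}

\begin{proof}
Put $w_S(L)=u_S(L)+t$. We first show by induction on $n$ that $Z_i(V(L))=0$ whenever $i>w_S(L)$. For $n=0$, this says that $V=0$ if $d>c(p)$ for some $p$. For $n\ge1$, choose $p\in S$, or any $p$ if $S$ is empty. By Lemma~\ref{lead} and \eqref{ineq},
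\[ z_i(V)\le\sum_{j=0}^{a}z_i(V(L[j]'))+\sum_{j=0}^{a-1}z_{i-1}(V(L[j]')). \]
The number $w_{S\triangle\{p\}}(L[j]')$ equals $w_S(L)-(a-j)$ if $p\in S$, and $w_S(L)-1$ if $S$ is empty. So every term vanishes by induction.

If $\ell\ge1$, the lemma now follows from Lemma~\ref{drop}, because $w_S(L^\dn)\le u_S(L)$. If $\ell=0$, it follows from Corollary~\ref{few}.
\end{proof}

\section{Graded Betti numbers}\label{s:betti}

Our plan is to write down numbers that satisfy \eqref{ineq} with equality and then to show that they are the $z_i$. The search for them was guided by similar recursions for the principal subspaces of Feigin and Stoyanovsky \cite{FS}, but we use no results from that theory. For $a\ge0$, define
\[ E_a=1-X^a\,\frac{X+Y}{1+Y}\in\mathbb Z[[X,Y]]. \]
These are units congruent to $1$ modulo $X+Y$, and $E_0=(1-X)/(1+Y)$. For a system $L$ and an integer $B$, put
\[ \Pi(L,B)=\frac{E_\ell^{\,n+2}}{E_0^{\,n+1}}\left(\frac{E_\ell}{E_{\ell+1}}\right)^{B+1}\prod_p\frac{E_{c(p)}}{E_\ell},\qquad \Phi(L,B)=1+X\,\frac{\Pi(L,B)-1}{X+Y}. \]
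Let $\chi_i(L)$ be the coefficient of $X^dY^i$ in $\Phi(L,e(L)-i)$. If $d\le0$, then $\chi_i(L)=z_i(V(L))$, since both are $1$ when $d=i=0$ and are $0$ otherwise.

\begin{lemma}\label{chi}
Let $d\ge1$ and $i\ge0$.
\begin{enumerate}
\item Let $n\ge1$ and $a=c(p)\ge1$. If $a\le d$, then $\chi_i(L)=\chi_i(L^-)+\chi_i(L')+\chi_{i-1}(L'')$. If $a>d$, then $\chi_i(L)=\chi_i(L^-)$.
\item If $i=e(L)+1$, then $\ell\ge1$ and $\chi_i(L)=\chi_i(L^\dn)$.
\item If $i=e(L)+1$ and $N(L)\le n+2$, then $\chi_i(L)=0$.
\item If $c$ is constant and $\ell\ge d$, or if $n=0$ and $i\le e(L)+1$, then $\chi_i(L)=z_i(V(L))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[ E_aE_\ell-E_{a-1}E_{\ell+1}=E_0\left(X^aE_{\ell-a}+YX^{a-1}E_{\ell-a+1}\right), \]
since both sides equal $(1-X)(X^{a-1}-X^\ell)(X+Y)/(1+Y)$. Multiplying by $\Pi(L,B)/(E_aE_\ell)$ gives $\Pi(L,B)-\Pi(L^-,B-1)=X^a\Pi(L',B)+YX^{a-1}\Pi(L'',B)$. Hence
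\[ \Phi(L,B)-\Phi(L^-,B-1)=X^a\Phi(L',B)+YX^{a-1}\left(\Phi(L'',B)-1\right). \]
Take $B=e(L)-i$ and compare coefficients, noting that the right side is divisible by $X^a$.

(2) If $\ell=0$, then $e(L)=-2d<i-1$, so $\ell\ge1$. The series $\Pi$ defining $\chi_i(L)$ and $\chi_i(L^\dn)$ have $B=-1$ and $B=N(L)-n-3$, respectively. Both are equal to
\[ E_0^{-n-1}E_\ell^{\,n+2-N(L)}\prod_{c(p)<\ell}E_{c(p)}. \]

(3) Now the series in (2) is $E_0\prod_{j=1}^{n+2}(E_{c_j}/E_0)$, where the $c_j$ are the values of $c$ below $\ell$ together with $n+2-N(L)$ copies of $\ell$. Their sum is $e(L)+2d=2d+i-1$. The polynomial
\[ E_a/E_0=(1+X+\cdots+X^a)+Y(1+X+\cdots+X^{a-1}) \]
is multiplied by $X^{-a}$ under the substitution $(X,Y)\mapsto(1/X,Y/X)$. Consequently
\[ \Psi=\frac{X\,\Pi}{X+Y}=\frac{X(1-X)}{(1+Y)(X+Y)}\prod_j\frac{E_{c_j}}{E_0}\in\mathbb Z[X^{\pm1}][[Y]] \]
satisfies $\Psi(1/X,Y/X)=-X^{-2d-i}\Psi(X,Y)$. Comparing coefficients of $X^{-d-i}Y^i$ shows that the coefficient of $X^dY^i$ in $\Psi$ is its own negative, so it is zero. Finally, $\Phi-\Psi=Y/(X+Y)$ involves only negative powers of $X$.

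(4) The number $\chi_i(L)$ depends only on $\Pi$ modulo $X^d(X+Y)$, and $E_a\equiv1$ for $a\ge d$. In the first case, $V=R_d$ and $\Pi\equiv E_0^{-n-1}$. Exactness of the Koszul complex gives
\[ (X+Y)\sum_{d\ge1,\,i\ge0}z_i(R_d)X^{d-1}Y^i=\left(\frac{1+Y}{1-X}\right)^{n+1}-1, \]
as required. In the second case, $e(L)\ge-1$ forces $d\le\ell$ and allows at most one $p$ with $c(p)<d$. So $\Pi\equiv E_a/E_0$ with $a=\min\{d,\min c\}$, and $\Phi\equiv1+X+\cdots+X^a$ modulo $X^{d+1}$. Thus $\chi_i(L)$ is $1$ if $i=0$ and $d\le\min c$, and is $0$ otherwise. The same is true of $z_i(V)$.
\end{proof}

\begin{proposition}\label{count}
If $0\le i\le e(L)+1$, then $z_i(V(L))=\chi_i(L)$.
\end{proposition}

\begin{proof}
We may assume that $d\ge1$, $\ell\ge1$, and $n\ge1$. We first prove $z_i\le\chi_i$ by induction on $n$, then $\ell$, then $e(L)$. Suppose $i=e(L)+1$. If $N(L)\le n+2$, both sides vanish by Corollary~\ref{few} and Lemma~\ref{chi}(3). Otherwise $e(L^\dn)>e(L)$, and we pass to $L^\dn$ by Lemmas~\ref{drop} and~\ref{chi}(2). Suppose instead that $i\le e(L)$, and choose $p$ with $a=c(p)\ge1$. If $a>d$, neither side changes when we pass to $L^-$. If $a\le d$, the induction hypothesis applies to all three terms on the right of \eqref{ineq}, and Lemma~\ref{chi}(1) completes the step.

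Next, suppose that $i\le e(L)$ and $z_i(V)=\chi_i(L)$. Then equality also holds for $L^-$. This is clear if $a>d$. If $a\le d$, the upper bounds just proved give
\[ z_i(V^-)\ge z_i(V)-z_i(V')-z_{i-1}(V'')\ge\chi_i(L)-\chi_i(L')-\chi_{i-1}(L'')=\chi_i(L^-). \]
Thus, for a given level, it suffices to prove equality when $c$ is constant.

This settles all levels $\ell\ge d$ by Lemma~\ref{chi}(4), and we continue by descending induction on $\ell$. Let $c$ be constant. Choose a system $\widetilde L=(n,d,\tilde c)$ of level $\ell+1$ in which $\tilde c$ equals $\ell$ at exactly $e(L)-i+n+3$ points and equals $\ell+1$ elsewhere. Then $e(\widetilde L)=i-1$ and $\widetilde L^\dn=L$. By Lemma~\ref{drop}, the induction hypothesis, and Lemma~\ref{chi}(2),
\[ z_i(V(L))=z_i(V(\widetilde L))=\chi_i(\widetilde L)=\chi_i(L).\qedhere \]
\end{proof}

\begin{corollary}\label{onto}
Let $n\ge1$, $1\le a\le d$, and $0\le i\le e(L)$. Then the maps $\rho_i:Z_i(V)\to W_i$ and $\partial:W_i\to Z_{i-1}(V'')$ are surjective.
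\end{corollary}

\begin{proof}
By Proposition~\ref{count} and Lemma~\ref{chi}(1), equality holds in \eqref{ineq}.
\end{proof}

We return to the fat point ideal $I$. For integers $k\ge0$, let
\[ g(k)=(n+2)k+\sum_{j=1}^s\max\{m_j-k,0\}. \]
For $d\ge m_1$ and $0\le k\le d$, let $L_{d,k}=(n,d,c)$, where $c(p_j)=d-\max\{m_j,k\}$ and $c=d-k$ elsewhere. Then
\begin{equation}\label{dictionary}
V(L_{d,0})=I_d,\qquad L_{d,k}^\dn=L_{d,k+1},\qquad e(L_{d,k})=nd-g(k).
\end{equation}

\begin{theorem}\label{betti}
For $i\ge0$, put $z(i,d)=0$ if $d<m_1$ or if no $k\ge0$ satisfies $g(k)\le nd-i$. Otherwise, take the least such $k$, and let $z(i,d)$ be the coefficient of $X^{d-1}Y^i$ in
\[ \frac1{X+Y}\left(\frac{E_{d-k}^{\,n+2}}{E_0^{\,n+1}}\left(\frac{E_{d-k}}{E_{d-k+1}}\right)^{nd-g(k)-i+1}\prod_{m_j>k}\frac{E_{d-m_j}}{E_{d-k}}\;-\;1\right). \]
Then $z_i(I_d)=z(i,d)$, and the graded Betti numbers of $I$ are
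\[ \beta_{i,i+d}(I)=z(i,d)+z(i+1,d-1)-\binom{n+1}{i+1}z(0,d-1). \]
In particular, they depend neither on the position of the points on the curve nor on the characteristic.
\end{theorem}

\begin{proof}
We have $I_d=0$ for $d<m_1$, so let $d\ge m_1$. If $k$ exists, then $k<d$ because $(n+2)k\le nd$. Lemma~\ref{drop} and \eqref{dictionary} give $Z_i(I_d)=Z_i(V(L_{d,k}))$, and Proposition~\ref{count} applies. If $k$ does not exist, the same lemma gives $Z_i(I_d)=Z_i(V(L_{d,d}))=0$. Finally, $\Tor_i(I,K)_{i+d}$ is $Z_i(I_d)$ modulo the image of $\bigwedge^{i+1}R_1\otimes I_{d-1}$, and the kernel of that map is $Z_{i+1}(I_{d-1})$.
\end{proof}

\begin{example}
Consider six general double points in $\PP^3$. Here $g(0),g(1),g(2)$ are $12,11,10$, and $I_3=0$. In degree $4$, the indices $i=0,1,2$ use $k=0,1,2$, and $z(i,4)=11,12,1$. In degree $5$, we have $k=0$ and $z(i,5)=32,68,48,11$ for $i=0,\dots,3$. With $\beta_{i,i+d}(R/I)$ in column $i$ and row $d$, the Betti diagram of $R/I$ is
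\begin{center}
\begin{tabular}{rcccc}
total: & 1 & 11 & 15 & 5\\
0: & 1 & . & . & .\\
1: & . & . & . & .\\
2: & . & . & . & .\\
3: & . & 11 & 12 & 1\\
4: & . & . & 3 & 4
\end{tabular}
\end{center}
The summand $R(-6)$ occurs at two consecutive steps, so these numbers cannot be read off from the Hilbert series alone.
\end{example}

\section{Components with linear resolutions}\label{s:linear}

In this section and the next, systems have level $\ell\ge1$. Define
\[ T(L)=\{p\mid c(p)=0\},\qquad M(L)=\{p\mid0<c(p)<\ell\}, \]
\[ \theta(L)=\min\{\,n-1-|T(L)|,\ |M(L)|-3,\ u(L)\,\}. \]
We shall compare $e(L)$ with $\theta(L)$. If $n\ge1$ and $p\in T(L)$, then $J=J'R$ by Lemma~\ref{lead}, and $L'$ has the same $d$, $\ell$, $e$, $M$, and $\theta$ as $L$ by \eqref{uproj}. This allows us to remove the points of $T(L)$.

A module generated in degree $d$ is \emph{linear at step $i$} if $\Tor_i(-,K)$ is concentrated in degree $d+i$. We count the zero ideal as having a linear resolution.

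\begin{lemma}\label{ses}
Let $n\ge1$, $1\le a\le d$, and $e(L)\ge1$. Suppose that $J$ and $J'$ are linear at step $1$. Then $J''\subseteq J'$, and there is an exact sequence
\[ 0\longrightarrow J^-\longrightarrow J\longrightarrow Q\longrightarrow0,\qquad Q=(J'/J'')\otimes_{R'}R(-a). \]
Moreover, $\Tor_i(Q,K)_{i+d}=W_i$, and the induced map from $\Tor_i(J,K)_{i+d}$ is $\rho_i$.
\end{lemma}

\begin{proof}
By Corollary~\ref{onto}, $\partial:W_1\to V''$ is onto, so $J''\subseteq J'$. The module $Q$ is generated by $Q_d=V'$, and $\Tor_i^R(Q,K)=\Tor_i^{R'}(J'/J'',K)(-a)$. Its part in degree $i+d$ is $W_i$ by definition. The relations of $J$ are generated by $Z_1(V)$, which $1\otimes\lambda$ sends into $W_1$. Hence $\lambda$ extends to a map $J\to Q$ inducing the $\rho_i$. It is onto because $\rho_0$ is. The hypothesis on $J'$ implies that $Q$ is linear at step $1$. Since $\rho_1$ is onto, so is $\Tor_1(J,K)\to\Tor_1(Q,K)$. The kernel of $J\to Q$ is therefore generated in degree $d$, and it equals $J^-$ by Lemma~\ref{lead}.
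\end{proof}

Our induction starts from a constant function $c$. In that case $V(L)$ is a graded piece of a symbolic power of the ideal of the curve, and the linearity we need is closely related to Conca and Herzog's theorem on products of ideals of Hankel minors \cite{CH}. We give a direct argument.

\begin{lemma}\label{constant}
Let $c$ be constant, $n\ge1$, $d\ge0$, and $h=\min\{\ell,d\}$. Suppose that $J_j=J(L[j]')$ has a linear resolution for $0\le j\le h$. Then $J$ has a linear resolution, and its ideal of leading forms with respect to the degree in $x_0$ is $G=\sum_{j\le h}x_0^jJ_jR$.
\end{lemma}

\begin{proof}
Put $V_j=V(L[j]')$, and note that $V=V(L[h])$. For $1\le j\le h$, the two maps in Corollary~\ref{onto} for the system $L[j]$ are onto for all $i$. Indeed, if $i>e(L[j])$, their targets vanish by Corollary~\ref{few}. The case $i=0$ shows that the leading forms of elements of $V$ span $G_d=\bigoplus x_0^jV_j$. The case $i=1$ shows that $J_0\subseteq\cdots\subseteq J_h$ and
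\[ z_1(V)=\sum_{j=0}^h\left(z_1(V_j)+\dim V_{j-1}\right),\qquad\text{where }V_{-1}=0. \]

The partial sums of $G$ filter it with quotients $(J_j/J_{j-1})\otimes_{R'}R(-j)$. The generators of $J_{j-1}$ have degree one more than those of $J_j$. So each quotient has a $d$-linear resolution, with first Betti number $z_1(V_j)+\dim V_{j-1}$. Hence $G$ has a linear resolution and $z_1(G_d)=z_1(V)$. It follows that $\dim G_{d+1}=\dim J_{d+1}$, so $G$ agrees with the ideal of leading forms of $J$ in degree $d+1$. All minimal relations of $G$ lie in that degree, so Buchberger's criterion shows that the two ideals are equal. Finally, $\beta_{i,j}(J)\le\beta_{i,j}(G)$ by semicontinuity.
\end{proof}

\begin{proposition}\label{sufficient}
Suppose $e(L)\ge0$.
\begin{enumerate}
\item $J(L)$ is linear at every step $i\le e(L)$.
\item If $e(L)\ge\theta(L)$, then $J(L)$ has a linear resolution.
\end{enumerate}
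\end{proposition}

\begin{proof}
We prove both statements by induction on $n$ and then on $\sum b(p)$. They are trivial if $n=0$ or $d<0$, and we may assume that $T$ is empty. If $c$ is constant, each system $L[j]'$ has $|M|\le1$. Its ideal is zero by Corollary~\ref{few} if $e(L[j])<0$, and has a linear resolution by induction otherwise. So Lemma~\ref{constant} applies.

If $c$ is not constant, we change notation and write the given system as $L^-$, where $c^-$ attains its minimum at $p$. Put $\varepsilon=e(L^-)=e(L'')$, so that $e(L)=e(L')=\varepsilon+1$. The sets $M(L)$, $M(L')$, and $M(L'')$ are contained in $M(L^-)$. By \eqref{uproj} and the definition of $u$,
\begin{equation}\label{ubounds}
u(L'')=u(L^-),\qquad u(L)\le u(L^-)+1,\qquad u(L')\le u(L'')+1.
\end{equation}
Thus, if $L^-$ satisfies the hypothesis of (2), so do $L$, $L'$, and $L''$. If $a>d$, then $J^-=J$, and we are done by induction.

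Let $a\le d$. By induction, Lemma~\ref{ses} applies. If $J'$ is linear at step $i+1$ and $J''$ is linear at step $i$, then $Q$ is linear at step $i+1$. Consider the exact sequence
\[ \Tor_{i+1}(J,K)\to\Tor_{i+1}(Q,K)\to\Tor_i(J^-,K)\to\Tor_i(J,K). \]
If, in addition, $J$ is linear at step $i$ and $\rho_{i+1}$ is onto, it shows that $J^-$ is linear at step $i$. For $i\le\varepsilon$, all these conditions hold by induction and Corollary~\ref{onto}. This proves (1).

Under the hypothesis of (2), the ideals $J$, $J'$, and $J''$ have linear resolutions. It remains to show that $\rho_{i+1}$ is onto for $i>\varepsilon$. We claim that $Z_{i+1}(V')=Z_i(V'')=0$, so that $W_{i+1}=0$. If $\varepsilon\ge n-1$, this holds because $R'$ has only $n$ variables. If $\varepsilon\ge u(L^-)$, it follows from \eqref{ubounds} and Lemma~\ref{uvanish}. In the remaining case, $|M(L^-)|\le\varepsilon+3\le n+1$. Then $N(L')$ and $N(L'')$ are at most $n+1$, and Corollary~\ref{few} applies.
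\end{proof}

\section{Fat point ideals and componentwise linearity}\label{s:cwl}

We now prove the converse of Proposition~\ref{sufficient}(2). A linear resolution restricts the products that can lie in $V(L)$, and we shall construct a product that violates the restriction.

\begin{lemma}\label{witness}
Suppose that $e=e(L)\ge0$ and that $J(L)$ has a linear resolution. Let $U\subseteq R_r$, with $r\ge1$, be a subspace generating an ideal of height at least $e+2$. If $F\in R_{d-r}$ and $FU\subseteq V(L)$, then $FU\subseteq V(L^\dn)$.
\end{lemma}

\begin{proof}
The minimal resolution $\mathbb F$ of $J(L)$ has terms $Z_i(V(L))\otimes R$. The linear strand of the resolution of $J(L^\dn)$ is a subcomplex, with terms $Z_i(V(L^\dn))\otimes R$. In the quotient complex $\mathbb G$, the module $\mathbb G_i$ is free and generated in degree $d+i$. By Lemma~\ref{drop}, it vanishes unless $0\le i\le e$.

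Extend any nonzero $f_1\in U$ to a regular sequence $f_1,\dots,f_{e+2}$ in $U$. Let $\mathbb K$ be its Koszul complex, placed in homological degrees $-1,\dots,e+1$ and twisted so that $\mathbb K_{-1}$ is generated in degree $d-r$ and $\mathbb K_0$ in degree $d$. Multiplication by $F$ maps $(f_1,\dots,f_{e+2})$ into $J(L)$. It lifts to $\mathbb K_{\ge0}\to\mathbb F$ and so gives a chain map $\varphi:\mathbb K\to\mathbb G$ of degree zero.

The dual complex $\mathbb K^*$ is exact except in position $e+1$, and $\mathbb G^*$ consists of free modules in positions at most $e$. Hence $\varphi^*$, and therefore $\varphi$, is null-homotopic by a homotopy of degree zero. The components $\mathbb K_{-1}\to\mathbb G_0$ and $\mathbb K_0\to\mathbb G_1$ of this homotopy vanish for degree reasons. Thus $\varphi_0=0$, which says that $Ff_1\in V(L^\dn)$.
\end{proof}

The next two lemmas supply $F$ and $U$.

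\begin{lemma}\label{nonzero}
Let $n\ge1$, $d\ge\ell$, $e(L)\ge0$, and $u(L)\ge0$. If $c(p)=\ell$, then $V(L)$ contains a form $f$ with $\deg_pf=\ell$.
\end{lemma}

\begin{proof}
We first show by induction on $n\ge0$ that $V\ne0$ whenever $d$, $e$, and $u$ are nonnegative. If $d\le\min c$, then $V=R_d$; this includes the case $n=0$. Otherwise, project from a point with $a<d$. Then $V'\ne0$ by \eqref{uproj} and induction, and $\lambda$ is onto by Lemma~\ref{lead} or Corollary~\ref{onto}. To finish, project from the given $p$, where $a=\ell\le d$. Again $V'\ne0$ and $\lambda$ is onto, and any $f$ with $\lambda(f)\ne0$ will do.
\end{proof}

\begin{lemma}\label{height}
If $\ell=2$, $d\ge1$, and $e(L)\ge0$, then
\[ \hgt J(L)\ge n+2-d-|T(L)|=\tfrac12\left(e(L)+|M(L)|\right). \]
\end{lemma}

\begin{proof}
The equality is the definition of $e(L)$. For the inequality, we use induction on $n$ and $\sum b(p)$. We may assume that the bound is positive and then that $T$ is empty. If $d=1$, then $V=R_1$. So let $d\ge2$, which forces $n\ge1$.

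If $c$ is constant, then $e(L)=2(n+2-d)\ge2$. Lemma~\ref{constant} applies by Proposition~\ref{sufficient}. By induction, $\hgt J_0\ge n+1-d$ and $\hgt J_1\ge n+2-d$. A prime containing $G$ contains either $J_1$ or both $x_0$ and $J_0$. Hence $\hgt J=\hgt G\ge n+2-d$.

Otherwise, write the given system as $L^-$ with $a=2$. Lemma~\ref{ses} applies by Proposition~\ref{sufficient}(1), and it gives $J''J\subseteq J^-$. Both $J$ and $J''$ have height at least $n+2-d$ by induction.
\end{proof}

We next split a system into two. This step was suggested by Castravet and Tevelev's generators for the Cox ring of the blowup of $\PP^n$ at points of a rational normal curve \cite{CT}, which have level one in our terminology. The proof is purely numerical.

\begin{lemma}\label{split}
Suppose that $T(L)$ is empty, $3\le\ell\le d$, and $0\le e(L)<\theta(L)$. Then there are systems $L_1=(n,d_1,c_1)$ and $L_2=(n,d_2,c_2)$ of levels $2$ and $\ell-2$ such that $d=d_1+d_2$, $c=c_1+c_2$, and
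\[ d_1\ge2,\quad e(L_1)=e(L),\quad|M(L_1)|\ge e(L)+4,\qquad d_2\ge\ell-2,\quad e(L_2)=0,\quad u(L_2)\ge0. \]
\end{lemma}

\begin{proof}
Write $e=e(L)$, $M=M(L)$, $\mu=|M|$, $k=d-\ell$, and $\ell_2=\ell-2$. The hypotheses say that $e\le n-2$, $\mu\ge e+4$, and $u(L)\ge e+1$. Put $H=2n-e$ and $A=H-2k$. Writing $|b|$ for $\sum b(p)$, we have $|b|=A+n\ell_2$.

A \emph{splitting} is an expression $b=b_1+b_2$ by integer-valued functions with $0\le b_1\le2$ and $0\le b_2\le\ell_2$, such that
\[ |b_1|\equiv e\pmod2,\qquad A\le|b_1|\le H,\qquad\#\{p\mid b_1(p)=1\}\ge e+4. \]
Given a splitting, set $c_1=2-b_1$, $c_2=\ell_2-b_2$, $d_1=n+2-(|b_1|+e)/2$, and $d_2=d-d_1$. All the conclusions then hold except possibly $u(L_2)\ge0$.

\emph{Step 1: $\mu\ge n+2-k$.} We may assume $\mu\le n+1$. Note that $c(M)=(\mu-n)\ell+2k+e$. If $\mu=n+1-2t$, then $e+1\le u_M(L)=k+e-t\ell$, so $k\ge2t+1$. If $\mu=n-2t$, let $S$ be $M$ with one point removed. Then $e+1\le u_S(L)\le k+e-1-t\ell$, so $k\ge2t+2$. The claim follows in both cases.

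\emph{Step 2: a splitting exists.} Suppose $\mu\ge H$. At most $H$ points have $b=\ell-1$, because $(H+1)(1+\ell_2)>A+n\ell_2$. Since $H\ge e+4$, we can take $b_1$ to be the indicator function of $H$ points of $M$ that include all of these.

Suppose $\mu<H$. Let $j$ be the least nonnegative integer with $\mu+j\ge A$ and $\mu+j\equiv e\pmod2$. The integers $H-\mu$ and $\mu-e-4$ both have these properties, the second by Step 1. So $j$ is at most each of them, and hence is at most their average, which is less than $n$. If at least $j$ points have $b\ge2$, put $b_1=2$ at $j$ of them and $b_1=1$ on the rest of $M$. This is a splitting.

If $\mu<A$, the equality $|b|=A+n\ell_2$ forces more than $n$ points to have $b\ge2$. So the only case left is that $\mu\ge A$, $j=1$, and $b=1$ on $M$. Then $\mu\not\equiv e\pmod2$, so $\mu-1\ge\max\{A,e+4\}$. We take $b_1$ to be the indicator function of $\mu-1$ points of $M$.

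\emph{Step 3: improving the splitting.} For any system and any admissible $S$, put $\delta_S=\sum_{p\in S}c(p)+\sum_{p\notin S}b(p)$. The definitions give
\begin{equation}\label{delta}
2u_S=\delta_S+e-\ell,
\end{equation}
with the invariants of that system. Choose a splitting with $u(L_2)$ maximal, and suppose that $u(L_2)=u_S(L_2)<0$. Then $\delta_S(L_2)\le\ell_2-2$, while $\delta_S(L)\ge\ell+e+2$. Hence $\delta_S(L_1)\ge e+6$. Also $|S|\le n-1$, since $|S|=n+1$ would give $|b_2|\ge(n+1)\ell_2-\delta_S(L_2)>n\ell_2$, contradicting $|b_1|\ge A$.

Let $y(p)$ be the contribution of $p$ to $\delta_S(L_1)$. Thus $y(p)\in\{0,1,2\}$, and $y(p)=1$ exactly when $b_1(p)=1$. A \emph{move} at a point with $y(p)>0$ changes $b_1(p)$ by one so as to lower $y(p)$, keeping $b_1+b_2$ fixed. It raises the contribution of $p$ to $\delta_S(L_2)$ by one. Make two moves. The first is at a point with $y=2$ if there is one, and the second is at a point outside $S$ if possible. We check that the result is a splitting.
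\begin{itemize}
\item The parity of $|b_1|$ is unchanged. We now have $\delta_S(L_2)\le\ell_2$, so all contributions to it lie between $0$ and $\ell_2$. Hence $0\le b_2\le\ell_2$.
\item If some point had $y=2$, the number of points with $b_1=1$ has not decreased. Otherwise, it was at least $e+6$ and has decreased by two.
\item We have $|b_2|\le|S|\ell_2+\delta_S(L_2)\le n\ell_2$, so $|b_1|\ge A$.
\item If the second move was outside $S$, then $|b_1|$ has not increased. Otherwise $b_1$ is supported in $S$, and $|b_1|\le2(n-1)-(e+4)<H$.
\end{itemize}
The moves raise $u_S(L_2)$ by one. Any other admissible set $\widetilde S$ differs from $S$ in at least two points, so $\delta_S(L_2)+\delta_{\widetilde S}(L_2)\ge2\ell_2$. By \eqref{delta}, the new splitting has $u_{\widetilde S}(L_2)\ge0$. Thus $u(L_2)$ has increased, a contradiction.
\end{proof}

\begin{proposition}\label{necessary}
If $\ell\le d$ and $0\le e(L)<\theta(L)$, then $J(L)$ does not have a linear resolution.
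\end{proposition}

\begin{proof}
Since $n\ge|T(L)|+2$, we may remove the points of $T(L)$. Since $M(L)$ is nonempty, $\ell\ge2$. Fix $p$ with $c(p)=\ell$. If $\ell=2$, put $L_1=L$ and $F=1$. If $\ell\ge3$, take $L_1$ and $L_2$ from Lemma~\ref{split}, and use Lemma~\ref{nonzero} to choose $F\in V(L_2)$ with $\deg_pF=\ell-2$.

In either case, $U=V(L_1)$ satisfies $FU\subseteq V(L)$, and $U$ generates an ideal of height at least $e(L)+2$ by Lemma~\ref{height}. We have $\delta_S(L_1)\ge|M(L_1)|\ge4$ for all $S$, so $u(L_1)\ge0$ by \eqref{delta}. By Lemma~\ref{nonzero}, some $f\in U$ has $\deg_pf=2$. Then $\deg_p(Ff)=\ell$, so $Ff\notin V(L^\dn)$. Now apply Lemma~\ref{witness}.
\end{proof}

Call $d$ \emph{relevant} for $I$ if $d\ge m_1$ and $g(k)\le nd$ for some $k\ge0$. For such a $d$, let $k_d$ be the least such $k$. Setting $m_j=0$ for $j>s$, define
\[ u_d=\min_{0\le t\le(n+1)/2}\Big((n-t)d-tk_d-\sum_{j=1}^{n+1-2t}\max\{m_j,k_d\}\Big). \]
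With this notation, our main result is the following.

\begin{theorem}\label{mainthm}
Let $I$ be the ideal of fat points of multiplicities $m_1\ge\cdots\ge m_s\ge1$ on a rational normal curve in $\PP^n$. If $d$ is not relevant, then $I_d=0$. If $d$ is relevant, then $I_{\langle d\rangle}$ has a linear resolution if and only if
\begin{equation}\label{criterion}
nd-g(k_d)\ \ge\ \min\big\{\,n-1-\#\{j\mid m_j=d\},\ \ \#\{j\mid k_d<m_j<d\}-3,\ \ u_d\,\big\}.
\end{equation}
Thus $I$ is componentwise linear if and only if \eqref{criterion} holds for every relevant $d$.
\end{theorem}

\begin{proof}
The first statement is part of Theorem~\ref{betti}. For relevant $d$, the system $L=L_{d,k_d}$ has level between $1$ and $d$, and $V(L)=I_d$ by Lemma~\ref{drop} and \eqref{dictionary}. The two sides of \eqref{criterion} are $e(L)\ge0$ and $\theta(L)$. Apply Propositions~\ref{sufficient} and~\ref{necessary}.
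\end{proof}

The test is finite, since \eqref{criterion} holds as soon as $nd\ge\sum m_j+n-1$.

\section{Consequences for general fat points}\label{s:conseq}

In this section, $n\ge2$, and general means linearly general. Put $\sigma=\sum m_j=g(0)$. If $s\le n+2$, then $g$ is nondecreasing, so $k_d=0$ for all relevant $d$. We first recover the main theorem of \cite{Fr}.

\begin{corollary}
\emph{(Francisco)} The ideal of at most $n+1$ general fat points in $\PP^n$ is componentwise linear.
\end{corollary}

\begin{proof}
The term $t=0$ in $u_d$ is $nd-\sigma$, which is the left side of \eqref{criterion}.
\end{proof}

For the next two cases, let $r$ be the number of points of multiplicity $m_1$, and consider the condition that this multiplicity is large:
\begin{equation}\label{dominant}
\sigma\le n(m_1-1)+\min\{n,r+1\}.
\end{equation}

\begin{corollary}\label{n+2}
The ideal of $n+2$ general fat points in $\PP^n$ is componentwise linear if and only if \eqref{dominant} holds or $\sigma\equiv1\pmod n$.
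\end{corollary}

\begin{proof}
We show more generally that when $s\ge n+2$, this condition is equivalent to \eqref{criterion} in all relevant degrees with $k_d=0$. These are the $d\ge m_1$ with $nd\ge\sigma$, and they satisfy $d\ge2$. Let $r_d=\#\{j\mid m_j=d\}$. The second entry in \eqref{criterion} is $s-r_d-3\ge n-1-r_d$. The term $t=0$ in $u_d$ exceeds $nd-\sigma$, and each term with $t\ge1$ is at least
\[ (t-1)d+(n+1-2t-r_d)\ge n-1-r_d. \]
So \eqref{criterion} is equivalent to $nd-\sigma\ge n-1-r_d$.

This inequality holds whenever $\sigma\equiv1\pmod n$, and in any case it can fail only for the smallest $d$. If $\sigma\le nm_1$, that degree is $m_1$, and the inequality is equivalent to \eqref{dominant}. If $\sigma>nm_1$, that degree is $\lceil\sigma/n\rceil>m_1$, and the inequality says that $\sigma\equiv1\pmod n$.
\end{proof}

\begin{corollary}\label{n+3}
The ideal of $n+3$ general fat points in $\PP^n$ is componentwise linear if and only if either \eqref{dominant} holds, or $\sigma=nD+1$ for an integer $D$ and one of the following holds:
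\begin{enumerate}
\item $m_1+\cdots+m_{n-1}\ge(n-1)D-1$;
\item at most three of the $m_j$ satisfy $1<m_j<D$.
\end{enumerate}
\end{corollary}

\begin{proof}
If \eqref{dominant} holds, then $k_d=0$ for all relevant $d$. By the previous proof, we may therefore assume that \eqref{dominant} fails and $\sigma=nD+1$. Then $D\ge m_1$ and $D\ge2$, and only the degrees $d\le D$ remain to be tested. In these degrees $k_d>0$. Since $g(k-1)-g(k)\le1$ for all $k\ge1$, the left side of \eqref{criterion} is zero. Each entry on the right is nondecreasing in $d$, so it suffices to test $d=D$, where $k_D=1$.

Condition (2) says that the second entry is at most zero. Condition (1) says the same of the term $t=1$ in $u_D$, and it holds if the first entry is at most zero. The term $t=0$ is positive. A term with $t\ge2$ is at least $t(D-1)-D$. This is positive unless $D=2$, and then (2) holds.
\end{proof}

\begin{corollary}
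Suppose all the multiplicities equal $m$. The ideal of $n+2$ general fat points in $\PP^n$ is componentwise linear if and only if $2m\equiv1\pmod n$. The ideal of $n+3$ general fat points is componentwise linear if and only if $n=2$ and $m=1$.
\end{corollary}

\begin{proof}
Condition \eqref{dominant} fails, so the first claim is Corollary~\ref{n+2}. For the second, suppose $(n+3)m=nD+1$, so that $D>m$. If $m=1$, then $n=2$, and condition (2) of Corollary~\ref{n+3} holds. If $m\ge2$, then (2) fails. Condition (1) would give $n=2$ and $D=m+1$, and hence $m=1$.
\end{proof}

In particular, the four double points in $\PP^2$ that appear as the counterexample in \cite{Fr} belong to an infinite family: when $n$ is even, no symbolic power of the ideal of $n+2$ general points is componentwise linear.

\section{Larger sets of fat points}\label{s:larger}

On a rational normal curve, arbitrarily large sets of fat points can have componentwise linear ideals.

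\begin{example}
Suppose $g(k)\equiv1\pmod n$ for $0\le k<m_1$. If $k_d<m_1$, then the left side of \eqref{criterion} is at least $n-1$. If $k_d\ge m_1$, then the right side is negative. Hence $I$ is componentwise linear. This applies to $s$ points of multiplicity $m$ whenever $s\equiv2$ and $2m\equiv1\pmod n$, since then $g(k)=sm-(s-n-2)k$ for $k\le m$.
\end{example}

For points that are only assumed to be in linearly general position, the bound $n+3$ cannot be raised, because the multiplicities no longer determine the answer.

\begin{example}
Take six simple points in $\PP^2$, no three collinear. If they lie on no conic, their ideal has the linear resolution $0\to R(-4)^3\to R(-3)^4$. If they lie on a conic, it is a complete intersection of a quadric and a cubic. Then \eqref{criterion} fails for $d=3$, and the ideal is not componentwise linear.
\end{example}

Our results do not cover $n+4$ or more generic points, which lie on no rational normal curve when $n\ge2$. Another open problem is to find the nonlinear Betti numbers of $I_{\langle d\rangle}$ when \eqref{criterion} fails. Theorem~\ref{betti} gives the linear strand of this ideal, and Proposition~\ref{sufficient}(1) shows that nonlinear syzygies occur only after step $nd-g(k_d)$.

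\end{document}
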